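\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}

\title{Selection of measures for a potential with two maxima:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Baraviera, Leplaideur and Lopes found the zero temperature limit of the Gibbs measures for a family of Lipschitz potentials on $\{0,1,2\}^{\N}$ maximized at two fixed points. The weights of these points in the limit are in the ratio $1:1$, $\rho^2:1$ or $1:0$, where $\rho$ is the golden mean.

We give a short proof of their theorem. The pressure solves a scalar equation, and the variational principle shows that the derivatives of two terms of this equation determine the ratio of the weights. All three cases then come from one quadratic relation. The proof uses no eigen-function, subaction, Peierls barrier or max-plus algebra.

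\vspace{0.5cm}
\noindent
{\bf Keywords:} selection of measures, zero temperature limit, pressure, Gibbs measures, ergodic optimization
\end{abstract}

\section{Introduction}

\subsection{Optimization and selection}

Let $A$ be a Lipschitz function on a full shift. For each $\beta>0$, exactly one invariant probability $\mu_\beta$ maximizes the free energy $h(m)+\beta\int A\,dm$, where $h$ is the Kolmogorov entropy. It is called the equilibrium state, or Gibbs measure, of $\beta A$. As the temperature $1/\beta$ tends to zero, $\mu_\beta$ accumulates only on invariant probabilities that maximize $\int A\,dm$. When there are several of these, the selection problem asks whether $\mu_\beta$ converges, and to which one. Convergence holds for locally constant potentials \cite{Bremont}, and may fail for Lipschitz ones \cite{CH}.

A result in Lagrangian dynamics \cite{AIPS} suggested that the limit should sit at the flattest maximum of the potential. Baraviera, Leplaideur and Lopes \cite{BLL} showed by an example that it need not. Their proof writes $\mu_\beta$ as the product of the eigen-function and the eigen-measure of the transfer operator. It finds the exponential order of the eigen-function and of the pressure by means of calibrated subactions. Since the two factors favor opposite fixed points, it then estimates both more finely on infinitely many cylinders. Leplaideur \cite{Lep} developed this method for a wider family of potentials. Bissacot, Garibaldi and Thieullen \cite{BGT} adapted it to double-well potentials on two symbols, for which they express the eigenvalue equation and the masses of cylinders through a few explicit series.

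In this note we prove the theorem of \cite{BLL} without evaluating that product.

\subsection{Statement of result}

Let $\Sigma=\{0,1,2\}^{\N}$, with coordinates numbered from $0$ and distance $d(x,y)=2^{-\min\{n:\ x_n\ne y_n\}}$. We write $[i]$ for the cylinder $\{x_0=i\}$ and $i^\infty$ for the fixed point $(i,i,\ldots)$ of the shift. Given $\alpha>0$, set
$$
A(x)=\begin{cases}
-d(x,0^\infty) & \text{if } x\in[0],\\
-3\,d(x,1^\infty) & \text{if } x\in[1],\\
-\alpha & \text{if } x\in[2].
\end{cases}
$$

\begin{theorem}[Baraviera, Leplaideur, Lopes]
Let $\mu_\beta$ be the Gibbs measure of $\beta A$ and let $\rho=\frac{1+\sqrt5}{2}$. As $\beta\to+\infty$, in the weak* topology,
\begin{enumerate}
\item if $\alpha>1$, then $\mu_\beta\to\frac12(\delta_{0^\infty}+\delta_{1^\infty})$;
\item if $\alpha=1$, then $\mu_\beta\to\frac1{1+\rho^2}(\rho^2\delta_{0^\infty}+\delta_{1^\infty})$;
\item if $\alpha<1$, then $\mu_\beta\to\delta_{0^\infty}$.
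\end{enumerate}
\end{theorem}

We shall see that the three cases have a common cause. If $P$ is the pressure of $\beta A$ and $u=e^{-2\beta}/(e^P-1)$, then for every $\alpha>0$
$$
u^2+e^{(1-\alpha)\beta}u\longrightarrow1
\qquad\text{and}\qquad
\frac{\mu_\beta[1]}{\mu_\beta[0]}\sim u^2 .
$$

The tools are classical. The computation of the eigen-measure in Lemma~\ref{lem-equation} is that of \cite[Section 3]{BLL} with two parameters added, and our series $G_i$ are rescalings of the function $F$ used there. The resulting equation is a three-symbol analogue of the characteristic equation of \cite{BGT}. Such equations go back to Hofbauer \cite{Hof}, and are familiar from the enumeration of words by their runs (Smirnov words, see \cite[Chapter III]{FS}). Recovering an equilibrium state from the variation of the pressure is standard as well \cite[Proposition 4.10]{PP}. Jenkinson and Pollicott \cite{JP} recently used implicit differentiation of this kind to reprove the theorem of \cite{Bremont} on locally constant potentials, a class which does not contain $A$. Our contribution is to combine these tools so that the eigen-function is not needed, and so that the size of $P$ can be read from the equation with no prior estimate.

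\subsection{Notations and plan of the proof}

The pressure of a Lipschitz function $\varphi$ on $\Sigma$ is $Q=\sup_m\{h(m)+\int\varphi\,dm\}$, the supremum being over invariant probabilities. Besides the existence of $\mu_\beta$, we quote one result, which is part of the Ruelle--Perron--Frobenius theorem (see \cite[Chapter 1]{Bowen} or \cite[Theorems 2.2 and 3.5]{PP}). There is a probability $\nu$, the eigen-measure of $\varphi$, such that for every symbol $i$ and every Borel set $B$
\begin{equation}\label{eq-conformal}
\nu(iB)=\int_B e^{\varphi(ix)-Q}\,d\nu(x).
\end{equation}
Here $ix=(i,x_0,x_1,\ldots)$ and $iB=\{ix:\ x\in B\}$.

Throughout, $P$ is the pressure of $\beta A$, $\eps=e^{-\beta}$, and $c_0=1$, $c_1=3$ are the two slopes of $A$. The symbols $\to$, $\sim$ and $O(\cdot)$ refer to $\beta\to+\infty$ unless otherwise stated.

In Section~\ref{sec-pressure} we obtain the equation for the pressure. In Section~\ref{sec-ratio} we deduce the ratio $\mu_\beta[1]/\mu_\beta[0]$ and its asymptotics. In Section~\ref{sec-end} we conclude.

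\section{The eigen-measure and the pressure}\label{sec-pressure}

\subsection{Two auxiliary functions}

\begin{definition}
For $i\in\{0,1\}$ and $Z>0$, set
$$
G_i(Z)=\sum_{n=0}^\infty e^{-nZ}\,e^{-c_i\beta(1-2^{-n})}.
$$
\end{definition}

Each $G_i$ is smooth and larger than $1$, and $G_i'<0$. It is close to a geometric series, uniformly in $Z$.

\begin{lemma}\label{lem-series}
For $Z>0$ and $q=1/(e^Z-1)$,
$$
0\le G_i(Z)-1-\eps^{c_i}q\le2\eps^{c_i/2},
\qquad
0\le -G_i'(Z)-\eps^{c_i}q(1+q)\le4\eps^{c_i/2}.
$$
\end{lemma}

\begin{proof}
By convexity, $e^{\theta y}-1\le\theta(e^y-1)\le\theta e^y$ for $0\le\theta\le1$. With $\theta=2^{1-n}$ and $y=c_i\beta/2$, this gives
$$
0\le e^{-c_i\beta(1-2^{-n})}-\eps^{c_i}\le2^{1-n}\eps^{c_i/2}\qquad(n\ge1).
$$
Multiply by $e^{-nZ}$, respectively by $ne^{-nZ}$, and sum over $n\ge1$. The claim follows from $\sum e^{-nZ}=q$, $\sum ne^{-nZ}=q(1+q)$, $\sum2^{1-n}=2$ and $\sum n2^{1-n}=4$.
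\end{proof}

\subsection{An equation for the pressure}

\begin{lemma}\label{lem-equation}
Let $s_0,s_1$ be real numbers and let $Q$ be the pressure of $\varphi=\beta A+s_0\ind_{[0]}+s_1\ind_{[1]}$. Then $Q>\max(s_0,s_1)$ and
\begin{equation}\label{eq-pressure}
\frac1{G_0(Q-s_0)}+\frac1{G_1(Q-s_1)}=1+e^{-Q}\eps^\alpha .
\end{equation}
In particular $P>0$.
\end{lemma}

\begin{proof}
Let $\nu$ be the eigen-measure of $\varphi$. By \eqref{eq-conformal}, $\nu[2]=e^{-Q}\eps^\alpha$.

Fix $i\in\{0,1\}$. For $n\ge0$, let $R_n$ be the set of points that begin with exactly $n$ symbols $i$. These sets partition $\Sigma\setminus\{i^\infty\}$, and $R_0=\Sigma\setminus[i]$. For $n\ge1$ we have $R_n=iR_{n-1}$, and $\varphi=s_i-c_i\beta2^{-n}$ on $R_n$. Hence \eqref{eq-conformal} gives, by induction,
$$
\nu(R_n)=e^{-n(Q-s_i)}\,e^{-c_i\beta(1-2^{-n})}\,\nu(R_0).
$$
As $\nu(R_0)\ge\nu[2]>0$ and $\sum_n\nu(R_n)\le1$, we must have $Q>s_i$. The relation $\nu\{i^\infty\}=e^{s_i-Q}\nu\{i^\infty\}$ then shows that $\nu\{i^\infty\}=0$. Summing over $n$ yields
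$$
1=G_i(Q-s_i)\,(1-\nu[i]).
$$
So \eqref{eq-pressure} is the identity $(1-\nu[0])+(1-\nu[1])=1+\nu[2]$.
\end{proof}

\section{The Gibbs measure on the cylinders $[0]$ and $[1]$}\label{sec-ratio}

\subsection{An exact formula}

\begin{lemma}\label{lem-ratio}
For every $\beta>0$,
$$
\mu_\beta[1]=\frac{G_1'(P)}{G_0'(P)}\left(\frac{G_0(P)}{G_1(P)}\right)^{2}\mu_\beta[0].
$$
\end{lemma}

\begin{proof}
For $|t|<P$, apply Lemma~\ref{lem-equation} with $s_0=t\mu_\beta[1]$ and $s_1=-t\mu_\beta[0]$. The perturbation $s_0\ind_{[0]}+s_1\ind_{[1]}$ has zero integral for $\mu_\beta$, so
$$
Q\ge h(\mu_\beta)+\int\varphi\,d\mu_\beta=P.
$$
The left side of \eqref{eq-pressure} increases with $Q$ and the right side decreases. Therefore
$$
\frac1{G_0(P-t\mu_\beta[1])}+\frac1{G_1(P+t\mu_\beta[0])}\le1+e^{-P}\eps^\alpha,
$$
with equality at $t=0$. The derivative of the left side at $t=0$ thus vanishes:
$$
\mu_\beta[1]\,\frac{G_0'(P)}{G_0(P)^2}-\mu_\beta[0]\,\frac{G_1'(P)}{G_1(P)^2}=0.
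\qedhere
$$
\end{proof}

\subsection{Asymptotics}

From now on $G_i$ and $G_i'$ are evaluated at $P$, and
$$
q=\frac1{e^P-1},\qquad u=\eps^2q.
$$

\begin{proposition}\label{prop-main}
For every $\alpha>0$ we have $0<u<1$,
$$
u^2+\eps^{\alpha-1}u\to1
\qquad\text{and}\qquad
\mu_\beta[1]=(1+o(1))\,u^2\,\mu_\beta[0].
$$
\end{proposition}

\begin{proof}
For $s_0=s_1=0$, Equation \eqref{eq-pressure} reads
\begin{equation}\label{eq-zero}
\frac1{G_0}=e^{-P}\eps^\alpha+\frac{G_1-1}{G_1}.
\end{equation}
Dropping the first term on the right gives $(G_0-1)(G_1-1)<1$. By the lower bounds in Lemma~\ref{lem-series}, $u^2=(\eps q)(\eps^3q)<1$. The same lemma now yields
$$
G_1-1=\eps u+O(\eps^{3/2})\to0.
$$
So the right side of \eqref{eq-zero} tends to $0$, that is, $G_0\to\infty$. Since $G_0=\eps q+O(1)$, we get
$$
\eps q\to\infty,\qquad G_0\sim\eps q=u/\eps,\qquad P\to0.
$$
Multiply \eqref{eq-zero} by $G_0$. Both terms on the right are positive, and $e^{-P}$ and $G_1$ tend to $1$, so
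$$
1\sim\frac u\eps\,\bigl(\eps^\alpha+G_1-1\bigr)=\eps^{\alpha-1}u+u^2+O(\eps^{1/2}).
$$
This is the first limit.

Next, $\eps q\to\infty$ implies that $\eps^{c_i/2}$ is negligible compared with $\eps^{c_i}q^2=\eps^{c_i-2}(\eps q)^2$, both for $c_i=1$ and for $c_i=3$. Hence $-G_i'\sim\eps^{c_i}q^2$ by Lemma~\ref{lem-series}, and the factor in Lemma~\ref{lem-ratio} satisfies
$$
\frac{G_1'}{G_0'}\left(\frac{G_0}{G_1}\right)^2\sim\eps^2(\eps q)^2=u^2.
\qedhere
$$
\end{proof}

\section{End of the proof of the Theorem}\label{sec-end}

The factor $\eps^{\alpha-1}$ tends to $0$ if $\alpha>1$, equals $1$ if $\alpha=1$, and tends to $+\infty$ if $\alpha<1$. As $0<u<1$ and $u^2+\eps^{\alpha-1}u\to1$, the quantity $u$ converges to
$$
\ell=\begin{cases}
1&\text{if }\alpha>1,\\
1/\rho&\text{if }\alpha=1\quad(\text{the positive root of }\ell^2+\ell=1),\\
0&\text{if }\alpha<1.
\end{cases}
$$

Let $m$ be an accumulation point of $\mu_\beta$. Since $A\le0$ and
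$$
0<P=h(\mu_\beta)+\beta\int A\,d\mu_\beta\le\log3+\beta\int A\,d\mu_\beta,
$$
we have $\int A\,dm=0$. So $m$ is carried by $\{A=0\}=\{0^\infty,1^\infty\}$. Cylinders are open and closed, so Proposition~\ref{prop-main} gives $m[1]=\ell^2m[0]$. Thus
$$
m=\frac{\delta_{0^\infty}+\ell^2\,\delta_{1^\infty}}{1+\ell^2}.
$$
By compactness $\mu_\beta$ converges to this measure, and the three values of $\ell$ give the three cases of the Theorem. \qed

\begin{remark}
For $\alpha<1$, Proposition~\ref{prop-main} also gives the rates. Indeed $u\sim e^{-(1-\alpha)\beta}$, so $P\sim e^{-(1+\alpha)\beta}$ and $\mu_\beta[1]\sim e^{-2(1-\alpha)\beta}$.
\end{remark}

\end{document}
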